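\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Qu}[Thm]{Question}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\De}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Classifying hole stabilizers using double transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Gill, Gillespie, Nixon and
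Semeraro, of the hole stabilizers of supersimple $2$-$(n,4,\lambda)$ designs
with $\lambda\leq 2$. It requires no computer calculation, no enumeration of
designs and no classification of primitive groups of small minimal degree. It
also corrects the statement for $n=10$, where the group $S_9$ occurs as well as
$S_3\wr S_2$.
\end{abstract}

\maketitle

\section{Introduction}

Conway \cite{Co1} obtained the Mathieu group $M_{12}$ from a game in which
twelve counters and a hole are moved around the projective plane of order $3$;
see also \cite{CEM}. Gill, Gillespie, Nixon and Semeraro \cite{GGNS} observed
that the game can be played on any \emph{supersimple $2$-$(n,4,\lambda)$ design}
$\De=(\Omega,\B)$. Here $\Omega$ is a set of $n$ points and $\B$ is a collection
of $4$-subsets, called \emph{lines}, such that two distinct points lie on exactly
$\lambda$ lines and two distinct lines share at most two points.

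For distinct points $a,b$, lying on the lines $\{a,b,p_i,q_i\}$
($1\leq i\leq\lambda$), moving the hole from $a$ to $b$ effects the
\emph{elementary move}
\[
[a,b]:=(a,b)(p_1,q_1)\cdots(p_\lambda,q_\lambda)\in\Sym(\Omega).
\]
We put $[a,a]:=1$, and we call
$[a_0,a_1,\dots,a_m]:=[a_0,a_1][a_1,a_2]\cdots[a_{m-1},a_m]$ a \emph{move
sequence}; permutations act on the right. The move sequences that begin and end
at a given point $\infty$ form a subgroup $\pi_\infty(\De)$ of
$\Sym(\Omega\setminus\{\infty\})$, the \emph{hole stabilizer}. The main theorem
of \cite{GGNS} determines this group when $\lambda\leq 2$, and our purpose is to
prove that theorem more simply.

\subsection{Main results and structure of the paper}

The earlier proof works hard to show that $\pi_\infty(\De)$ is primitive. It
turns out to be easier to prove something stronger.

\begin{thma}
Let $\De$ be a supersimple $2$-$(n,4,\lambda)$ design with $\lambda\leq 2$ and
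$n\geq 13$. Then $\pi_\infty(\De)$ is doubly transitive on
$\Omega\setminus\{\infty\}$.
\end{thma}

We prove Theorem~A in \S\ref{s:double} by showing that the hole can travel
freely while two chosen counters stay still. Double transitivity lets us
average over conjugates, and in \S\ref{s:three} this yields the following
classical fact.

\begin{thmb}
A doubly transitive group of degree $d\geq 12$ that contains a product of three
transpositions is the symmetric group $S_d$.
\end{thmb}

The classification is deduced in \S\ref{s:thmc}. To state it, take $\infty$
together with the nine cells of a $3\times 3$ grid. The \emph{grid design} $\Gr$
on these ten points has as its lines the sets $R\cup\{\infty\}$,
$C\cup\{\infty\}$ and $R\mathbin{\triangle}C$, where $R$ is a row, $C$ is a
column and $\triangle$ denotes symmetric difference.

\begin{thmc}
Let $\De$ be a supersimple $2$-$(n,4,\lambda)$ design with $n\geq 7$ and
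$\lambda\leq 2$, and let $\infty$ be any point.
\begin{itemize}
\item[(a)] If $\lambda=1$, then $n\equiv 1,4\pmod{12}$ and
\[
\pi_\infty(\De)\cong
\begin{cases} M_{12}, & \text{if } n=13;\\ A_{n-1}, & \text{otherwise.}\end{cases}
\]
\item[(b)] If $\lambda=2$, then $n\equiv 1\pmod 3$ and
\[
\pi_\infty(\De)\cong
\begin{cases} S_3\wr S_2, & \text{if } n=10 \text{ and } \De\cong\Gr;\\
S_{n-1}, & \text{otherwise.}\end{cases}
\]
\end{itemize}
\end{thmc}

This is \cite[Theorem C]{GGNS} with one necessary correction. There the group
is asserted to be $S_3\wr S_2$ whenever $n=10$, on the ground that there is only
one supersimple $2$-$(10,4,2)$ design. That is not so: Example~\ref{ex:prism}
gives another, whose hole stabilizer is $S_9$.

\subsection{Relation to the literature}

The proof in \cite{GGNS} analyses systems of imprimitivity, first for
$n>12\lambda+1$ and then, configuration by configuration, for $\lambda=2$ and
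$13<n\leq 25$. It next applies theorems of Jordan and Manning on primitive
groups of minimal degree at most $8$. The parameters $(n,\lambda)=(16,1)$,
$(7,2)$, $(10,2)$ and $(13,2)$ are handled by computer, the last using a list of
$2461$ designs. Subsequently Gill, Gillespie and Semeraro
\cite[Theorem E]{GGS} determined the hole stabilizer for all $\lambda$ when
$n>9\lambda^2-12\lambda+5$, by way of the classification of finite simple groups.
Gill and Ram\'irez \cite{GR} obtained further bounds, for which they quote
\cite{GGNS} when $\lambda\leq 2$.

We quote two theorems: Jordan's elementary theorem on $3$-cycles and, for the
single design with $(n,\lambda)=(13,1)$, Conway's original result, which is also
quoted in \cite{GGNS}. Everything else is proved here. The observations in
\S\ref{s:hole}, and the idea of looking for triangles of lines through $\infty$,
come from \cite{GGNS}. Theorem~B follows from the work of Jordan and Manning
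just mentioned. Our direct proof of it uses the method of averaging over
conjugates, which goes back to Bochert \cite{Bo}; see \cite{Sch} for a modern
account. Bochert's general estimate does not reach degree $12$, so we also keep
track of individual transpositions.

\section{Background}\label{s:background}

\subsection{Block designs}

Throughout, $\De=(\Omega,\B)$ is a supersimple $2$-$(n,4,\lambda)$ design. Each
point is on $\lambda(n-1)/3$ lines, and there are $\lambda n(n-1)/12$ lines in
all. These numbers are integers, which gives the congruences in Theorem~C.

For distinct points $a,b$ we write $\overline{a,b}$ for the union of the lines
through $a$ and $b$. It has $2\lambda+2$ elements, and these are the points
moved by $[a,b]$.

\subsection{Permutation groups}

We write $\supp(g)$ for the set of points moved by a permutation $g$. Given
involutions $g$ and $h$, let $X(g,h)$ be the multigraph on
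$\supp(g)\cup\supp(h)$ with one edge for each $2$-cycle of $g$ and one for each
$2$-cycle of $h$. The following facts are standard.

\begin{Lem}\label{l:perm}
Let $g$ and $h$ be permutations of a finite set.
\begin{itemize}
\item[(a)] If $|\supp(g)\cap\supp(h)|=1$, then $g^{-1}g^h$ is a $3$-cycle.
\item[(b)] If $g$ and $h$ are involutions and a component of $X(g,h)$ is a path
with $m$ vertices, then $gh$ acts on it as an $m$-cycle.
\end{itemize}
\end{Lem}

\begin{proof}
For (a), let $p$ be the common point. On $\supp(g)$ the element $h$ agrees with
$t:=(p,p^h)$, so $g^{-1}g^h=g^{-1}g^t=t^gt=(p^g,p^h)(p,p^h)$. For (b), the edges
belong alternately to $g$ and $h$, so $gh$ runs along the path in steps of two
and returns through the remaining vertices.
\end{proof}

\begin{Thm}[Jordan; {\cite[Theorem 3.3A]{DM}}]\label{t:jordan}
A primitive group of degree $d$ that contains a $3$-cycle contains $A_d$.
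\end{Thm}

In particular this applies to doubly transitive groups.

\section{Hole stabilizers}\label{s:hole}

From now on $G:=\pi_\infty(\De)$. The choice of $\infty$ does not matter, since
$\pi_y(\De)=[y,x]\,\pi_x(\De)\,[x,y]$ is conjugate to $\pi_x(\De)$. Inserting
$[a_i,\infty][\infty,a_i]=1$ at each step of a move sequence shows that
\begin{equation}\label{e:gen}
G=\langle\,[\infty,a,b,\infty]\mid \infty,a,b\text{ distinct}\,\rangle .
\end{equation}

Suppose that $\lambda=1$. For $p\neq\infty$ let $L_p$ be the line through
$\infty$ and $p$, and let $\tau_p$ be the transposition of its other two points.
If $\{a,b,c,d\}$ is a line missing $\infty$, then $(c,d)$, $\tau_a$ and $\tau_b$
are disjoint from each other and from $\{\infty,a,b\}$. As
$(\infty,a)(a,b)(b,\infty)=(a,b)$, we obtain
\begin{equation}\label{e:one}
[\infty,a,b,\infty]=(a,b)(c,d)\,\tau_a\tau_b .
\end{equation}

Suppose instead that $\lambda=2$, and fix a line $\ell$. For distinct
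$x,y\in\ell$ put $t_{xy}:=(p,q)$, where $\{x,y,p,q\}$ is the other line through
$x$ and $y$. By supersimplicity $t_{xy}$ fixes $\ell$ pointwise, and
$t_{xy}\neq t_{xz}$ when $y\neq z$. If $\infty,a,b\in\ell$ are distinct, then
$[\infty,a]$, $[a,b]$ and $[b,\infty]$ induce the three double transpositions of
$\ell$, whose product is trivial. Hence
\begin{equation}\label{e:two}
[\infty,a,b,\infty]=t_{\infty a}\,t_{ab}\,t_{b\infty}.
\end{equation}

Still with $\lambda=2$, let $\Gamma_x$ be the graph whose vertices are the lines
through a point $x$, each point $y\neq x$ being an edge that joins the two lines
through $x$ and $y$. This graph is cubic, and supersimplicity says that it has no
multiple edges. If $x,y,z\in\ell$ are distinct, then $t_{xy}$ swaps the two other
edges at the end of $y$ away from $\ell$. So if $\Gamma_x$ has no triangle, then
$t_{xy}$ and $t_{xz}$ are disjoint.

\section{Examples}\label{s:ex}

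A $2$-$(13,4,1)$ design is a projective plane of order $3$, and so our first
example is Conway's.

\begin{Thm}[{\cite{Co1}; \cite[Proposition 2.2 and Theorem 3.5]{CEM}}]\label{t:conway}
There is a unique projective plane of order $3$, and its hole stabilizer is
isomorphic to $M_{12}$.
\end{Thm}

\begin{Ex}\label{ex:grid}
Consider the grid design $\Gr$, and write $ij$ for the cell in row $i$ and column
$j$. Permutations of the rows, permutations of the columns and the reflection
$ij\mapsto ji$ generate a group $K\cong S_3\wr S_2$ of automorphisms of $\Gr$. It
has two orbits on ordered pairs of distinct cells, represented by $(11,12)$ and
$(12,21)$. Inspecting these two pairs and the pair $(\infty,11)$ shows that $\Gr$
is a supersimple $2$-$(10,4,2)$ design. Multiplying out, we find that
\[
[\infty,11,12,\infty]=(21,31)(22,32)(23,33),\qquad
[\infty,12,21,\infty]=(12,21)(13,31)(23,32).
\]
The first element swaps two rows and the second is the reflection. By
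\eqref{e:gen} their $K$-conjugates generate $G$, and so $G=K\cong S_3\wr S_2$.
\end{Ex}

\begin{Ex}\label{ex:prism}
Take ten points $\infty,a_i,b_i,c_i$ ($1\leq i\leq 3$) and the $3+3+3+6$ lines
\begin{equation}\label{e:prism}
\{\infty,a_j,a_k,c_i\},\quad \{\infty,b_j,b_k,c_i\},\quad
\{a_j,a_k,b_j,b_k\},\quad \{a_j,b_k,c_j,c_k\},
\end{equation}
where $\{i,j,k\}=\{1,2,3\}$. Up to permuting the subscripts and exchanging the
letters $a$ and $b$, every pair of points is one of
\[
\infty a_1,\quad \infty c_1,\quad a_1a_2,\quad a_1b_1,\quad a_1b_2,\quad
a_1c_1,\quad a_1c_2,\quad c_1c_2 .
\]
Each of these lies on exactly two lines, which have no further point in common.
So this too is a supersimple $2$-$(10,4,2)$ design. The edges $a_1,a_2,a_3$ form
a triangle in $\Gamma_\infty$, and Lemma~\ref{l:triangle} will show that
$G=S_9$.
\end{Ex}

\section{Double transitivity}\label{s:double}

In this section we assume that $\lambda\leq 2$ and $n\geq 13$, and we prove
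Theorem~A.

\begin{Lem}\label{l:travel}
Let $x,y$ be distinct points and let $W:=\Omega\setminus\{x,y\}$. For all
$p,q\in W$ there is a move sequence $[p,\dots,q]$ that fixes $x$ and $y$.
\end{Lem}

\begin{proof}
Let $\M$ be the set of lines that contain $x$ or $y$. If no line of $\M$ passes
through two given points of $W$, then the elementary move between them fixes $x$
and $y$. So if the lemma fails, then $W$ splits into non-empty sets $A$ and $B$,
with $|A|\leq|B|$ say, such that every point of $A$ is joined to every point of
$B$ by a line of $\M$.

A point of $A$ is on at most $2\lambda$ lines of $\M$, each containing at most two
points of $B$. Hence $|B|\leq 4\lambda$. Since $|A|+|B|\geq 11$, we must have
$\lambda=2$, $|B|\geq 6$ and $|A|\geq 3$.

Let $U$ consist of the four points of $\overline{x,y}$ other than $x$ and $y$. A
point $u\in U$ is on just three lines of $\M$, and one of these is
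$\{x,y,u,u'\}$ with $u'\in U$. Thus $\M$ joins $u$ to at most five other points
of $W$, and so $u\notin A$. Therefore $U\subseteq B$, and the other two lines of
$\M$ through $u$ must cover $A$. Each has room for only two points of $A$, so at
least $|A|-2$ of them consist of $u$, one of $x$ and $y$, and two points of $A$.
As $u$ varies we obtain at least $4(|A|-2)$ distinct lines of $\M$ with two
points in $A$ and one in $B$.

Now sum $|L\cap B|$ over the pairs $(a,L)$ with $L\in\M$ and $a\in A\cap L$.
There are at most $4|A|$ terms, each is at most $2$, and at least $8(|A|-2)$ of
them equal $1$. The sum is at least $|A||B|$, so
\[
18\leq |A||B|\leq 8|A|-8(|A|-2)=16,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Call two triples $(p,x,y)$ and $(p',x',y')$, each of distinct points,
\emph{equivalent} if some move sequence $[p,\dots,p']$ sends $x$ to $x'$ and $y$
to $y'$. This is an equivalence relation, since move sequences can be reversed
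and concatenated. By Lemma~\ref{l:travel} the class of $(p,x,y)$ does not depend
on $p$; denote it by $E(x,y)$.

If $z\notin\overline{x,y}$, then the move $[z,x]$ takes $(z,x,y)$ to $(x,z,y)$,
so $E(x,y)=E(z,y)$. For any $x,x'\neq y$ the set
$\overline{x,y}\cup\overline{x',y}$ has at most $4\lambda+3<n$ points. Choosing
$z$ outside it gives $E(x,y)=E(z,y)=E(x',y)$. Thus $E(x,y)$ does not depend on
$x$ and, by symmetry, it does not depend on $y$. So there is only one class. In
particular all the triples $(\infty,x,y)$ are equivalent, as required.
\end{proof}

\section{Products of three transpositions}\label{s:three}

In this section $H$ is a doubly transitive group of degree $d\geq 12$, and
$N:=\binom d2$. Fix $g\in H$, with support $S$ of size $s$. For $\sigma\in H$ let
$k=k(\sigma):=|S\cap S^\sigma|$, the number of points moved by both $g$ and
$g^\sigma$. We write $\mathbb{E}$ for the average over $\sigma\in H$. Since $H$ is
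transitive on points and on unordered pairs,
\begin{equation}\label{e:avg}
\mathbb{E}\,k=\frac{s^2}{d}\qquad\text{and}\qquad
\mathbb{E}\,|P\cap Q^\sigma|=\frac{|P||Q|}{N}
\end{equation}
for any sets $P,Q$ of unordered pairs. In particular
$\mathbb{E}\binom k2=\binom s2^2/N$.

\begin{Lem}\label{l:four}
If some non-trivial element of $H$ moves at most four points, then $H\geq A_d$.
\end{Lem}

\begin{proof}
Take $g$ to be this element. By \eqref{e:avg},
\[
\mathbb{E}\,k(k-2)=\frac{s^2}{d}\left(\frac{(s-1)^2}{d-1}-1\right)<0 .
\]
So $k=1$ for some $\sigma$. Now apply Lemma~\ref{l:perm}(a) and
Theorem~\ref{t:jordan}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $g\in H$ be a product of three transpositions. As $g$ is odd, it is enough
to verify the hypothesis of Lemma~\ref{l:four}. If the transpositions are not
disjoint, then $g$ is an odd permutation of at most five points, and $g^3$ is a
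transposition or a $4$-cycle. So assume that they are disjoint.

Let $T$ be the set of three pairs swapped by $g$, and let $T'$ consist of the
other twelve pairs in $S$. Put $u:=|T\cap T^\sigma|$ and $v:=|T'\cap T^\sigma|$.
These count disjoint pairs in $S\cap S^\sigma$, so $2(u+v)\leq k$. Define
\[
f(\sigma):=\binom k2-k+u-v .
\]
By \eqref{e:avg},
\[
\mathbb{E}f=\frac{225-18(d-1)+9-36}{N}=\frac{18(12-d)}{N}\leq 0 .
\]
Since $f(1)=12>0$, we may choose $\sigma$ with $f(\sigma)<0$. If $k=0$ or
$k\geq 4$, then $\binom k2-k\geq k/2\geq v$, contrary to this choice. So
$1\leq k\leq 3$. From $f(\sigma)<0$ and $2(u+v)\leq k$ we now get $u=0$, and also
$v=1$ if $k=3$.

Put $h:=g^\sigma$. The graph $X(g,h)$ has six edges and exactly $k\leq 3$ vertices
of valency $2$. It has no double edge, as $u=0$, and a longer cycle would
alternate between $g$ and $h$ and so have at least four vertices. It is therefore
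a union of paths with $k$ interior vertices in total. If $k=3$, then two of these
vertices are adjacent, as $v=1$. By Lemma~\ref{l:perm}(b) the possibilities for
$gh$ are as follows.
\[
\begin{array}{c|c|cc|cc}
k & 1 & 2 & 2 & 3 & 3\\ \hline
\text{cycle lengths of } gh & 3,2,2,2,2 & 4,2,2,2 & 3,3,2,2 & 5,2,2 & 4,3,2\\
e & 2 & 2 & 3 & 5 & 4
\end{array}
\]
In each case $(gh)^e$ moves exactly three or four points.
\end{proof}

\section{Proof of Theorem C}\label{s:thmc}

Theorems A and B will settle the case $\lambda=2$, $n\geq 13$ at once. For
$\lambda=1$ we construct a $3$-cycle directly.

\begin{Lem}\label{l:cycle}
If $\lambda=1$ and $n>13$, then $G$ contains a $3$-cycle.
\end{Lem}

\begin{proof}
Take a line $\{a,b,c,d\}$ missing $\infty$. The lines $L_a,L_b,L_c,L_d$ cover
$13$ points, so there is a point $y$ on none of them. The line $\{c,y,p,q\}$
through $c$ and $y$ misses $\infty,a,b,d$. Each of $L_a,L_b,L_d$ contains at most
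one of $p$ and $q$, so two of these three lines, say $L_a$ and $L_b$, contain
equally many. By \eqref{e:one}, $G$ contains
\[
g:=(a,b)(c,d)\,\tau_a\tau_b\qquad\text{and}\qquad
h:=(c,y)(p,q)\,\tau_c\tau_y .
\]
The five lines $L_a,L_b,L_c,L_d,L_y$ meet pairwise only in $\infty$. Hence the
points moved by both $g$ and $h$ are $c$ and those of $p,q$ that lie on
$L_a\cup L_b$. So the path $d,c,y$ is a component of $X(g,h)$. If $L_a$ and $L_b$
each contain one of $p$ and $q$, then the edges $\tau_a,(p,q),\tau_b$ form a
component which is a path with four vertices. All other components are single
edges. By Lemma~\ref{l:perm}(b), $(gh)^4$ is a $3$-cycle.
\end{proof}

\subsection{Small designs}

In this subsection $\lambda=2$, and we use the transpositions $t_{xy}$ and the
graphs $\Gamma_x$ of \S\ref{s:hole}.

\begin{Lem}\label{l:seven}
If $n=7$, then $G=S_6$.
\end{Lem}

\begin{proof}
Let $\ell=\{\infty,a,b,c\}$ be a line. The factors in \eqref{e:two} are the three
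distinct transpositions of the $3$-set $\Omega\setminus\ell$, so their product is
the middle one, $t_{ab}$. Likewise $t_{ac}\in G$, and so
$G\geq\Sym(\Omega\setminus\ell)$. Now $\Gamma_\infty\cong K_4$, and the sets
$\Omega\setminus\ell$ are its triangles. Thus $G$ contains the transposition of
any two adjacent edges of $K_4$, and these generate $S_6$.
\end{proof}

Suppose now that $n=10$. Each $\Gamma_x$ is a cubic graph on six vertices. Its
complement is a pair of triangles or a hexagon, so $\Gamma_x$ is $K_{3,3}$ or the
triangular prism. We also need a standard count. The sizes $m_1,\dots,m_{14}$ of
the intersections of one line with the others satisfy $\sum m_i=4\cdot 5$ and
$\sum m_i(m_i-1)=4\cdot 3$, so that
\begin{equation}\label{e:meet}
\sum(m_i-1)(m_i-2)=12-40+28=0 .
\end{equation}
Hence any two lines meet, in either one or two points.

\begin{Lem}\label{l:notriangle}
If $n=10$ and no $\Gamma_x$ contains a triangle, then $\De\cong\Gr$.
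\end{Lem}

\begin{proof}
Let $\ell=\{w,x,y,z\}$ be a line. By \S\ref{s:hole}, $t_{wy}$ and $t_{wz}$ are
disjoint from each other and from both $t_{wx}$ and $t_{yz}$. Only six points lie
off $\ell$, so $t_{wx}=t_{yz}$. In other words, if two lines meet in two points,
then their symmetric difference is a line.

As $\Gamma_\infty\cong K_{3,3}$, the points other than $\infty$ form a $3\times3$
grid in such a way that the lines through $\infty$ are the sets $R\cup\{\infty\}$
and $C\cup\{\infty\}$. The nine sets $R\mathbin{\triangle}C$ are then lines too,
and this accounts for all fifteen.
\end{proof}

\begin{Lem}\label{l:triangle}
If $n=10$ and some $\Gamma_x$ contains a triangle, then $G=S_9$.
\end{Lem}

\begin{proof}
We may take $x=\infty$. Then $\Gamma_\infty$ is the prism, so the points can be
labelled to make the lines through $\infty$ the first two families in
\eqref{e:prism}. Applying \eqref{e:two} to $\{\infty,a_j,a_k,c_i\}$, we see that
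$G$ contains
\[
g_i:=(a_i,c_k)(p,q)(a_i,c_j),
\]
where $\{a_j,a_k,p,q\}$ is a line missing $\infty$ and $c_i$. This line meets all
three lines of the second family. Hence either
$\{p,q\}\subset\{b_1,b_2,b_3\}$, or $\{p,q\}=\{b_m,c_m\}$ with $m\neq i$. In the
first case $z_i:=g_i^2$ is a $3$-cycle on $\{a_i,c_j,c_k\}$. In the second,
$z_i:=g_i$ is a $4$-cycle on $\{a_i,c_j,c_k,b_m\}$. No $b_m$ is moved by all of
$z_1,z_2,z_3$, so two of these cycles have supports meeting in exactly one point.
By Lemma~\ref{l:perm}(a), $G$ contains a $3$-cycle.

Exchanging the letters $a$ and $b$ gives cycles $z_i'\in G$ of length at most $4$
that move $b_i,c_j,c_k$. The six cycles $z_i,z_i'$ generate a group transitive
on the nine points. A system of imprimitivity for $G$ would have blocks of size
$3$, and each of the six cycles, moving fewer than six points, would fix every
block. So $G$ is primitive. Since $g_i$ is odd, Theorem~\ref{t:jordan} gives
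$G=S_9$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem C]
The congruences were noted in \S\ref{s:background}.

Let $\lambda=1$, so that $n\geq 13$. The case $n=13$ is Theorem~\ref{t:conway}.
If $n>13$, then $G\geq A_{n-1}$ by Theorem~A, Lemma~\ref{l:cycle} and
Theorem~\ref{t:jordan}. Equality holds because every elementary move is even.

Let $\lambda=2$. By \eqref{e:two}, $G$ contains a product of three
transpositions, so Theorems A and B give $G=S_{n-1}$ when $n\geq 13$. The case
$n=7$ is Lemma~\ref{l:seven}. The case $n=10$ follows from
Lemmas~\ref{l:notriangle} and~\ref{l:triangle} together with
Example~\ref{ex:grid}.
\end{proof}

\begin{remark}
The count \eqref{e:meet} does not use supersimplicity, so it shows that every
$2$-$(10,4,2)$ design is supersimple. There are three such designs
\cite[\S II.1]{Handbook}, and by Theorem~C two of them have hole stabilizer $S_9$.
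\end{remark}

\section{Open questions}

The bound $|A|\leq|B|\leq 4\lambda$ in the proof of Lemma~\ref{l:travel} is valid
for every $\lambda$. The argument of \S\ref{s:double} therefore shows that
$\pi_\infty(\De)$ is doubly transitive whenever $n>8\lambda+2$. For comparison,
\cite[Theorem A]{GR} gives primitivity for $n>9\lambda-6$.

\begin{Qu}
For a given $\lambda\geq 3$, what is the largest $n$ for which some supersimple
$2$-$(n,4,\lambda)$ design has a hole stabilizer that is not doubly transitive?
\end{Qu}

For $\lambda=2$ the corresponding value is $10$, attained only by the grid design.

\end{document}
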